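\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremannounce}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\End}{End}
\newcommand{\Tate}[1]{#1\text{-}\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\Ind}{\mathsf{Ind}^a}
\newcommand{\Pro}{\mathsf{Pro}^a}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
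\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hom}{\underline{Hom}}
\newcommand{\rot}{\mathbin{\overrightarrow{\otimes}}}

\begin{document}
\title{Optimal tensor products and Homs for higher Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normally ordered tensor product of an $n$-Tate and an $m$-Tate object has $n+m$ Tate layers. Over any exact category with a bi-exact monoidal structure, we construct an associative product with only $\max(n,m)+1$ layers. We also prove the full Hom-tensor adjunction for the normally ordered product. For countable Tate spaces over a field, we classify all multilinear extensions of the tensor product. It follows that: (1) our numbers of layers are optimal; (2) the normally ordered product is determined by the action of its unit; (3) $\infty$-Tate spaces have no unital tensor product.
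\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field. The space $k((s))\otimes k((t))$ has several useful completions. The field $k((s))((t))$ is one, and the ring $k[[s,t]][(st)^{-1}]$ is another. Both are $2$-Tate spaces: they are built from two \emph{layers} of formal limits and colimits. How many layers does a tensor product need in general, and which products exist?

For an exact category $\Cc$ with a bi-exact monoidal structure, Braunling, Groechenig, Heleodoro and Wolfson \cite[Theorem 1]{BGHW} construct the normally ordered product
\[
\rot\colon \Tate{n}(\Cc)\times\Tate{m}(\Cc)\longrightarrow\Tate{(n+m)}(\Cc).
\]
For countable Tate spaces, they compare it with the topological product of Beilinson and Drinfeld \cite{BD,Bei}. For idempotent complete $\Cc$, they give a Hom-tensor adjunction when one factor lies in $\Cc$. They also give one when $\Cc$ is rigid and the target has as many layers as the first factor \cite[Propositions 4.3 and 4.4]{BGHW}. Their published article also defined a product on $\infty$-Tate objects, which the corrected version withdraws as erroneous.

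We strengthen all three parts of their theorem. Throughout, formal diagrams have size at most a fixed infinite cardinal $\kappa$, and $\Tate{\infty}(\Cc)=\bigcup_n\Tate{n}(\Cc)$.

\begin{theoremannounce}\label{A}
Suppose that $\otimes$ is a bi-exact monoidal structure on an exact category $\Cc$. We assume neither idempotent completeness nor countability.
\begin{enumerate}
\item The product $\otimes$ extends to a bi-exact associative product $\odot$ on $\Tate{\infty}(\Cc)$, which is symmetric if $\otimes$ is. It restricts to
\[
\odot\colon\Tate{n}(\Cc)\times\Tate{m}(\Cc)\longrightarrow\Tate{(\max(n,m)+1)}(\Cc).
\]
A product of any finite number of $n$-Tate objects is an $(n+1)$-Tate object.
\item For $\Cc=\Vect_f(k)$, topological realization carries $\rot$ to the product of Beilinson and Drinfeld.
\item Suppose that $\Cc$ is closed, with bi-exact internal Hom. For all $m\ge0$ and $\ell\ge n\ge0$, there is a bi-exact functor
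\[
\Hom_n\colon\Tate{m}(\Cc)^{op}\times\Tate{\ell}(\Cc)\longrightarrow\Tate{(m+\ell)}(\Cc)
\]
with a natural isomorphism
\begin{equation}\label{adj}
\hom(U\rot V,W)\cong\hom(U,\Hom_n(V,W))
\end{equation}
for $U\in\Tate{n}(\Cc)$, $V\in\Tate{m}(\Cc)$ and $W\in\Tate{\ell}(\Cc)$.
\end{enumerate}
\end{theoremannounce}

These are Propositions \ref{compress}, \ref{top} and \ref{homs}. Morphisms in \eqref{adj} are taken in $\Tate{\infty}(\Cc)$. Since $\ell$ can always be increased, every triple $U,V,W$ is covered.

To see how far Theorem \ref{A} could be improved, we determine all products. Write $\Tc_n=\Tate{n}(\Vect_f(k))$. By an \emph{extension} we mean a $k$-multilinear functor
\[
F\colon\Tc_{n_1}\times\dots\times\Tc_{n_r}\longrightarrow\Tc_N\qquad\text{with}\qquad F(k,\dots,k)\cong k.
\]
Equivalently, $F$ extends the tensor product of finite-dimensional spaces. No compatibility with limits or colimits is required.

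The set $\Sigma_n=\{-n,\dots,n\}$ has its usual order $\le$ and a second partial order,
\[
a\preceq b\quad\Longleftrightarrow\quad a=b\ \text{ or }\ |a|<|b|.
\]
Products are ordered componentwise. A \emph{layer map} is a map
$\lambda\colon\Sigma_{n_1}\times\dots\times\Sigma_{n_r}\to\Sigma_N$
which preserves both orders and satisfies $\lambda^{-1}(0)=\{0\}$.

\begin{theoremannounce}[Theorem \ref{class}]\label{B}
For $\kappa=\aleph_0$, isomorphism classes of extensions are in bijection with layer maps.
\end{theoremannounce}

For example, there are exactly six extensions $\Tc_1\times\Tc_1\to\Tc_2$.

\medskip
\begin{center}\emph{Applications}\end{center}
\medskip

Section \ref{sec:opt} deduces sharp bounds and a uniqueness statement. A \emph{standard embedding} $\Tc_n\to\Tc_N$ is one obtained by inserting constant layers.

\begin{theoremannounce}\label{C}
Let $\kappa=\aleph_0$. In (1)--(3), let $n,m\ge1$.
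\begin{enumerate}
\item An extension $F\colon\Tc_n\times\Tc_m\to\Tc_N$ exists if and only if $N\ge\max(n,m)+1$.
\item One with $F(-,k)$ and $F(k,-)$ fully faithful exists if and only if $N\ge n+m$.
\item If $N=n+m$ and $F(-,k)$, $F(k,-)$ are standard embeddings, then $F$ is isomorphic to the product $\rot_\sigma$ of \cite{BGHW} for a unique shuffle $\sigma$.
\item For $\Cc=\Vect_f(k)$, no $k$-bilinear functor satisfying \eqref{adj} takes values in $\Tc_N$ with $N<m+\ell$.
\end{enumerate}
\end{theoremannounce}

Under $\odot$, the unit of $\Cc$ acts by a faithful exact idempotent functor, which in general is not the identity. This defect cannot be removed.

\begin{theoremannounce}[Proposition \ref{disjoint}]\label{D}
Let $\kappa$ be any infinite cardinal and $1\le n\le\infty$. No $k$-bilinear functor $F\colon\Tc_n\times\Tc_n\to\Tc_n$ satisfies $F(k,-)\cong\mathrm{id}\cong F(-,k)$.
\end{theoremannounce}

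We prove Theorems \ref{B} and \ref{C} only for countable diagrams. This suffices to show that the bounds in Theorem \ref{A} cannot be lowered in general.

\subsection*{Related work}
For two Tate vector spaces, $\odot$ and $\Hom_0$ are the formal counterparts of Beilinson's $V\otimes^*W$ and $V^*\otimes^!W$ \cite[\S\S1.1--1.2]{Bei}. Esposito and Penkov \cite{EP} and Cieliebak and Oancea \cite{CO} show that ind-linearly compact spaces are closed under $\otimes^*$, and pro-discrete spaces under $\otimes^!$. The latter authors also prove a topological adjunction theorem. These results are the one-layer models for \S\S\ref{sec:tens}--\ref{sec:hom}.

The reduction of countable $n$-Tate spaces to one generator is in \cite{BGWa,BGWb}. Describing morphisms by supports of matrices is a familiar device; compare \cite{Ehr}. Lemma \ref{auto} is an algebraic analogue of automatic continuity for separable representations of operator algebras \cite{FF}. The appendix adapts classical counting arguments of K\"onig and Sierpi\'nski.

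\section{Tensor products}\label{sec:tens}

\textit{Conventions.} We use the following facts from \cite[\S\S2--5]{BGWa}. An exact category $\Cc$ is extension-closed in the Grothendieck category $\Lex(\Cc)$ of left exact presheaves. For $X\in\Cc$, the functor $\hom(X,-)$ on $\Lex(\Cc)$ preserves filtered colimits. An \emph{admissible diagram} is a directed diagram of admissible monics. The colimits of such diagrams form the extension-closed subcategory $\Ind(\Cc)\subset\Lex(\Cc)$. Every exact sequence in $\Ind(\Cc)$ comes from a termwise exact sequence of admissible diagrams (\emph{straightening}, \cite[Proposition 3.12]{BGWa}).

Put $\Pro(\Cc)=\Ind(\Cc^{op})^{op}$. A \emph{lattice} in an object of $\Ind\Pro(\Cc)$ is an admissible subobject in $\Pro(\Cc)$ with quotient in $\Ind(\Cc)$. The objects having a lattice form the extension-closed subcategory $\elTate(\Cc)$. Each of them is the colimit of an admissible diagram of lattices.

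We write $\sI\Cc$, $\sP\Cc$, $\sT\Cc$ for the idempotent completions of $\Ind(\Cc)$, $\Pro(\Cc)$, $\elTate(\Cc)$. These constructions act on exact functors and natural transformations. They preserve faithfulness and full faithfulness. We number the layers of $\Tate{n}(\Cc)=\sT^n\Cc$ from the inside, and regard $\sT^n\Cc$ as the constant objects in $\sT(\sT^n\Cc)$. Functors and natural transformations are tacitly extended to idempotent completions.

We need two results of \cite{BGHW}. First, a bi-exact functor $\Ac\times\Bc\to\Ec$ extends termwise to bi-exact functors $\sT\Ac\times\Bc\to\sT\Ec$ and $\Ac\times\sT\Bc\to\sT\Ec$ \cite[Lemma 2.2]{BGHW}. Extending $\otimes$ first $n$ times on the left and then $m$ times on the right gives $\rot$. The other orders give the products $\rot_\sigma$.

Second, for idempotent complete $\Cc$, the formula $\Phi(V)=\lim_LV/L$, with $L$ running through the lattices, defines an exact equivalence
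\[
\Phi\colon\sT\Cc\xrightarrow{\ \sim\ }\sT(\Cc^{op})^{op}\subset\sP\sI\Cc .
\]
It restricts to the evident embeddings of $\sI\Cc$ and $\sP\Cc$ \cite[Proposition 3.1]{BGHW}. The size bound is respected: for one lattice $L=\lim L_a$, the kernels of the maps $L\to L_a$ are coinitial among all lattices.

\subsection*{Idempotent completion}

\begin{lemma}\label{ic}
The inclusion $\Cc\subset\Cc^{ic}$ into the idempotent completion induces exact equivalences on $\sI$, $\sP$ and $\sT$.
\end{lemma}

\begin{proof}
We have $\Lex(\Cc)=\Lex(\Cc^{ic})$. For $\sI$, it therefore suffices to show that each $X=\colim X_i$ in $\Ind(\Cc^{ic})$ is a retract of an object of $\Ind(\Cc)$.

Choose a set $\mathcal G$ of at most $\kappa$ objects of $\Cc^{ic}$, closed under finite sums and containing all $X_i$ and $X_j/X_i$. Arrange also that each $Q\in\mathcal G$ has a complement $Q'\in\mathcal G$ with $Q\oplus Q'\in\Cc$. Let $Y$ be the direct sum of $\aleph_0$ copies of each member of $\mathcal G$, and write $Y_F$ for its finite subsums. Consider the pairs $(i,F)$ with $X_i\oplus Y_F\in\Cc$. These subobjects exhaust $X\oplus Y$. Put $(i,F)\le(j,G)$ if $i\le j$, $F\subset G$, and the quotient lies in $\Cc$. This relation is transitive, as $\Cc$ is extension-closed.

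It remains to prove that this poset is directed. Let $A\subset B$ come from two of its elements with $i\le j$ and $F\subset G$, and put $Q=B/A$. The object $Z=B\oplus Q'$ is an extension of $Q\oplus Q'$ by $A$. Hence both $Z$ and $Q\oplus Z$ lie in $\Cc$. Adding a copy of $Z$ to $G$ thus achieves $(i,F)\le(j,G)$. Adding further objects of $\Cc$ preserves this relation, so we can achieve it for two pairs $(i,F)$ at once.

The claim for $\sP$ is dual. It follows that $\Ind\Pro(\Cc)$ has idempotent completion $\sI\sP\Cc^{ic}$. After adding a summand, any object of $\elTate(\Cc^{ic})$ is an extension of an object of $\Ind(\Cc)$ by one of $\Pro(\Cc)$. An exact category is extension-closed in its idempotent completion, so this extension lies in $\elTate(\Cc)$.
\end{proof}

In proving Theorem \ref{A}, we may therefore assume that $\Cc$ is idempotent complete.

\subsection*{The compressed product}

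\begin{proposition}\label{compress}
Theorem \ref{A}(1) holds. The constraints of $\odot$ satisfy all axioms of a monoidal, respectively symmetric monoidal, category which do not involve the unit. The unit of $\Cc$ acts by a faithful exact idempotent functor.
\end{proposition}

The idea is to write the Tate layers alternately as Ind-Pro and as Pro-Ind. Neighbouring limits of the same kind can then be merged. We need two lemmas.

\begin{lemma}\label{level}
A bi-exact functor $F\colon\Ac\times\Bc\to\Ec$ extends to bi-exact functors $\sI\Ac\times\sI\Bc\to\sI\Ec$ and $\sP\Ac\times\sP\Bc\to\sP\Ec$. In particular, a bi-exact (symmetric) monoidal structure on $\Ac$ extends to $\sI\Ac$ and $\sP\Ac$.
\end{lemma}

\begin{proof}
Use the usual extension to Ind-categories,
\[
F(\colim X_i,\colim Y_j)=\colim_{(i,j)}F(X_i,Y_j).
\]
It is compatible with composition and natural transformations. Each transition map is a composite of two admissible monics. Exactness follows from straightening and from the exactness of filtered colimits in $\Lex(\Ec)$. The Pro case is dual.
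\end{proof}

\begin{lemma}\label{merge}
For idempotent complete $\Ac$, there are faithful exact functors $\mu\colon\sI\sI\Ac\to\sI\Ac$ and $\mu\colon\sP\sP\Ac\to\sP\Ac$. They restrict to the identity on both copies of $\sI\Ac$, respectively $\sP\Ac$.
\end{lemma}

\begin{proof}
By duality and Lemma \ref{ic}, it suffices to treat $\Ind\Ind(\Ac)$. Send an admissible diagram of objects $X_i=\colim_aX_{ia}$ to its colimit $X$ in $\Lex(\Ac)$. The $X_{ia}$ form a directed family of at most $\kappa$ subobjects with union $X$. We claim that every inclusion $X_{ia}\subset X_{jb}$ is an admissible monic in $\Ac$.

Choose $l\ge i,j$. The composite $X_{ia}\to X_i\to X_l$ is an admissible monic in $\Ind(\Ac)$. Straighten it to a system of admissible monics $Y_c\to Z_c$ in $\Ac$. For large $c$, we have $Y_c=X_{ia}$ and $X_{jb}\subset Z_c$. In an idempotent complete exact category, $f$ is an admissible monic whenever some composite $gf$ is one \cite[dual of Proposition 7.6]{Buh}. This proves the claim, so $X\in\Ind(\Ac)$.

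Exactness follows from straightening. The functor is faithful because the maps $X_i\to X$ are monic. Its two restrictions are evident.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compress}]
Let $\sX_r=\sP$ for odd $r$ and $\sX_r=\sI$ for even $r$. Put $\Ac_0=\Cc$ and $\Ac_r=\sX_r\Ac_{r-1}$. By Lemma \ref{level}, these form an increasing chain of bi-exact monoidal categories, symmetric if $\Cc$ is. Let $\Ac_\infty$ be their union. The inclusions $\sX_r\subset\sT$ give compatible exact embeddings $e_r\colon\Ac_r\to\sT^r\Cc$.

We define faithful exact functors $c_r\colon\sT^r\Cc\to\Ac_{r+1}$. Let $c_0$ be the inclusion, and let $c_r$ be the composite
\[
\sT^r\Cc\xrightarrow{\ \sT c_{r-1}\ }\sT\Ac_r\longrightarrow\sX_{r+1}\sX_r\Ac_r=\sX_{r+1}\sX_r\sX_r\Ac_{r-1}\xrightarrow{\ \sX_{r+1}\mu\ }\Ac_{r+1}.
\]
The middle arrow is the inclusion for odd $r$, and $\Phi$ for even $r$. On constant objects, $c_r$ agrees with $c_{r-1}$.

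By induction, $c_re_r$ is isomorphic to the inclusion $\Ac_r\subset\Ac_{r+1}$. Indeed, the first arrow then restricts on $\Ac_r$ to the termwise inclusion $\sX_r\Ac_{r-1}\to\sX_r\Ac_r$. The second arrow sends $\sX_r\Ac_r$ to constant objects, and $\mu$ undoes the termwise inclusion. On constant objects, this isomorphism is the one for $r-1$. We thus obtain functors
\[
e\colon\Ac_\infty\to\Tate{\infty}(\Cc),\qquad c\colon\Tate{\infty}(\Cc)\to\Ac_\infty,\qquad ce\cong\mathrm{id}.
\]

Define $V\odot W=e(cV\otimes cW)$. This is bi-exact and extends $\otimes$. The isomorphism $ce\cong\mathrm{id}$ identifies each bracketing of $V_1\odot\dots\odot V_q$ with $e$ applied to the same bracketing of $cV_1\otimes\dots\otimes cV_q$. This transports the constraints of $\Ac_\infty$, together with their axioms. If all $V_i$ lie in $\sT^n\Cc$, the product lies in $e(\Ac_{n+1})\subset\sT^{n+1}\Cc$. Finally, the unit acts by $ec$.
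\end{proof}

\subsection*{Topological realization}
Let $\Vect_{top}(k)$ be the category of complete separated spaces with a linear topology. It has all limits and colimits, the latter formed by completion. Evaluating formal limits and colimits defines functors $\tau\colon\Tc_n\to\Vect_{top}(k)$.

The topological product $X\rot Y$ is the completion of $X\otimes Y$ for the following topology. A subspace is open if it contains $X\otimes P$ for some open subspace $P\subset Y$, and contains $P_y\otimes y$ for some open subspace $P_y\subset X$, for each $y\in Y$. For discrete $Y$, the result is $X\otimes Y$ with the direct sum topology. In general, $X\rot Y=\lim_PX\rot(Y/P)$ \cite[\S1.1]{Bei}.

\begin{proposition}\label{top}
For every $\kappa$, there is a natural isomorphism $\tau(V\rot W)\cong\tau V\rot\tau W$.
\end{proposition}

\begin{proof}
This is clear for finite-dimensional $W$. By induction on the number of layers of $W$, it suffices to show that $X\rot-$ preserves colimits and codirected limits in $\Vect_{top}(k)$.

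For discrete $E$, the definition gives $\hom(X\rot Y,E)=\hom(Y,\hom(X,E))$, where the inner space is discrete. Every object is a limit of discrete spaces, so colimits are preserved.

Now let $Y=\lim Y_j$. Replacing the diagram by that of all discrete quotients $Y_j/P$ changes neither $Y$ nor $\lim X\rot Y_j$. So assume that each $Y_j$ is discrete, and let $Y_j'$ be the image of $Y$ in it. Then $X\rot Y=\lim X\rot Y_j'$. Since $Y_j'$ is a summand of $Y_j$, this limit is a topological subspace of $\lim X\rot Y_j$.

Let $(z_j)$ belong to the latter. For each continuous functional $\xi$ on $X$, the family $((\xi\otimes1)z_j)$ is an element of $Y$. Hence every $\xi\otimes1$ kills the image of $z_j$ in $X\otimes(Y_j/Y_j')$. As $X$ is separated, this image is zero. So the two limits agree.
\end{proof}

\section{External Homs}\label{sec:hom}

Suppose that $\Cc$ has a bi-exact internal Hom, with $\hom(A\otimes B,Y)\cong\hom(A,\Hom(B,Y))$.

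\begin{proposition}\label{homs}
Theorem \ref{A}(3) holds. For $\ell=n+m$, it also holds for each shuffle product $\rot_\sigma$, with $U$ on the right of \eqref{adj} placed by a suitable standard embedding.
\end{proposition}

If $\Cc$ is closed on the other side, we can apply the second statement to the reversed tensor product. This gives the adjunction in the other variable.

An \emph{adjunction datum} consists of idempotent complete exact categories $(\Ac,\Bc,\Yc,\Dc,\Ec)$, exact full embeddings $\Yc\subset\Dc$ and $\Ac\subset\Ec$, bi-exact functors $\otimes\colon\Ac\times\Bc\to\Dc$ and $H\colon\Bc^{op}\times\Yc\to\Ec$, and a natural isomorphism
\begin{equation}\label{datum}
\hom_\Dc(A\otimes B,Y)\cong\hom_\Ec(A,H(B,Y)).
\end{equation}

\begin{lemma}\label{steps}
An adjunction datum induces one on each of the following, with $\otimes$ extended termwise:
\begin{enumerate}
\item[(a)] $(\sT\Ac,\Bc,\sT\Yc,\sT\Dc,\sT\Ec)$;
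\item[(b)] $(\Ac,\sT\Bc,\sT\Yc,\sT\Dc,\sT^2\Ec)$, provided that $\Yc=\Dc$;
\item[(c)] $(\Ac,\sT\Bc,\Yc,\sT\Dc,\sT\Ec)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat elementary Tate objects.

(a) Extend $H$ termwise in its second variable. Let $U=\colim_i\lim_aU_{ia}$ and $W=\colim_j\lim_bW_{jb}$. The new isomorphism results from applying $\lim_i\colim_j\lim_b\colim_a$ to \eqref{datum} for $(U_{ia},B,W_{jb})$.

(b) Two applications of Lemma \ref{level} give a bi-exact functor
\[
(\sT\Bc)^{op}\times\sT\Yc\longrightarrow\sP\sI(\Bc^{op})\times\sP\sI\Yc\longrightarrow\sP\sI\Ec\subset\sT^2\Ec .
\]
The first arrow uses $\sT\Bc\subset\sI\sP\Bc$ in one variable and $\Phi$ in the other. For $V=\colim_iV_i$ with $V_i=\lim_aV_{ia}$, and $\Phi W=\lim_j\colim_bW^{jb}$, this functor is
\[
H(V,W)=\lim_{i,j}\colim_{a,b}H(V_{ia},W^{jb}).
\]
Since $\Phi$ is fully faithful and fixes Pro-objects,
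\begin{align*}
\hom(A\otimes V,W)&=\lim_i\hom_{\sP\sI\Dc}(A\otimes V_i,\Phi W)\\
&=\lim_{i,j}\colim_{a,b}\hom_\Dc(A\otimes V_{ia},W^{jb}).
\end{align*}
By \eqref{datum}, the last group is $\hom(A,H(V,W))$.

(c) Extend $H^{op}\colon\Bc\times\Yc^{op}\to\Ec^{op}$ termwise in its first variable. This shows that $\lim_i\colim_aH(V_{ia},Y)$ is a bi-exact functor with values in $\sT(\Ec^{op})^{op}$. Define $H(V,Y)$ by applying $\Phi^{-1}$. The new isomorphism results from applying $\lim_i\colim_a$ to \eqref{datum}.

Apart from $\Phi$ and \eqref{datum}, each step uses only the formulas defining morphisms of Ind- and Pro-objects. All three isomorphisms are therefore natural.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homs}]
Start from the datum whose five categories are $\Cc$, and apply (a) $n$ times.

If $\ell\le n+m$, continue with (b) $\ell-n$ times and (c) $n+m-\ell$ times. If $\ell>n+m$, continue with (b) $m$ times and (a) $\ell-n-m$ times, and restrict to $U\in\sT^n\Cc$. In both cases the product is $\rot$, and $\Ec=\sT^{m+\ell}\Cc$.

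For a shuffle $\sigma$, apply (a) and (b) in the order prescribed by $\sigma$.
\end{proof}

\section{Classification of tensor products}\label{sec:class}

In this section $\kappa=\aleph_0$. Fix $n_1,\dots,n_r$ and $N$, and put
\[
S=\Z^{n_1}\times\dots\times\Z^{n_r},\qquad\Sigma=\Sigma_{n_1}\times\dots\times\Sigma_{n_r}.
\]

\begin{theorem}\label{class}
Each layer map $\lambda\colon\Sigma\to\Sigma_N$ determines an extension $F_\lambda$, and every extension is isomorphic to exactly one $F_\lambda$. The space of natural transformations $F_\lambda\to F_{\lambda'}$ is one-dimensional if $\lambda\le\lambda'$ pointwise, and zero otherwise.
\end{theorem}

We construct $F_\lambda$ from infinite matrices. We then show that an arbitrary extension has a basis with the same behaviour at infinity as that of some $F_\lambda$. Morphisms $k\to T$ and $T\to k$ will be called \emph{vectors} and \emph{covectors} of $T$.

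\subsection{Step 1: Matrices}
A sequence $x=(x_\nu)$ in $\Z^n$ is \emph{regular} if each coordinate is constant or strictly monotone. Every sequence has a regular subsequence. A regular sequence has a \emph{type} $\tp x\in\Sigma_n$. It is $0$ if $x$ is constant. Otherwise it is $\pm p$, where $p$ is the index of the last non-constant coordinate, and the sign is $+$ if that coordinate increases.

An \emph{$n$-graded set} is a set $X$ with a map $h\colon X\to\Z^n$ having finite fibres. Regularity and types of sequences in $X$ are defined through $h$. Define $K(X)=K(X,h)\in\Tc_n$ to be $k^X$ for $n=0$, and
\[
K(X)=\colim_a\lim_b\bigoplus_{-a\le i<b}K(X_i)
\]
for $n>0$. Here $X_i=h_n^{-1}(i)$ is graded by $(h_1,\dots,h_{n-1})$. Each $x\in X$ gives a vector $e_x$ and a covector $e_x^*$. Put $K_n=K(\Z^n)=k((t_1))\cdots((t_n))$.

\begin{lemma}\label{matrix}
\leavevmode
\begin{enumerate}
\item The entries $f_{yx}=e_y^*fe_x$ identify the morphisms $K(X)\to K(Y)$ with the matrices satisfying the following condition: if $x,y$ are regular sequences and $f_{y_\nu x_\nu}\ne0$ for all $\nu$, then $\tp x\le\tp y$. Composition is matrix multiplication, and the sums involved are finite.
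\item Every object of $\Tc_n$ is a retract of some $K(X)$, and of a finite sum of copies of $K_n$.
\end{enumerate}
In particular, a morphism $f$ in $\Tc_n$ is determined by the scalars $\phi fx$, for vectors $x$ and covectors $\phi$.
\end{lemma}

\begin{proof}
Both parts are clear for $n=0$. We use induction.

(1) By the formula for morphisms of Ind-Pro objects, a morphism is a matrix of blocks $K(X_i)\to K(Y_j)$ with finitely many non-zero blocks in each corner $\{i\ge-a,\ j<b\}$. Such matrices compose in the usual way. The corner condition fails exactly when there are regular $x,y$ with $f_{y_\nu x_\nu}\ne0$ and either $\tp x=n>\tp y$ or $\tp x>-n=\tp y$. Any other pair with $\tp x>\tp y$ stays in a single block, where the inductive hypothesis applies.

(2) These countable Tate categories are split exact \cite[Theorem 7.2]{BGWa}. So an elementary object is the sum of a formal countable product and a formal countable coproduct of objects of $\Tc_{n-1}$. By induction, it is a retract of some $K(X,h)$.

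On each fibre of $(h_2,\dots,h_n)$, replace $h_1$ by an injection into $\Z$ which is non-negative exactly where $h_1$ is. A sequence which is regular for both gradings has the same type for both. By (1), $K(X,h)$ is isomorphic to a coordinate summand of $K_n$.
\end{proof}

\subsection{Step 2: Construction of $F_\lambda$}
A sequence $s=(s^1,\dots,s^r)$ in $S$ is regular if its components are, and we put $\tp s=(\tp s^1,\dots,\tp s^r)\in\Sigma$. A map $g\colon S\to\Z^N$ has \emph{symbol} $\lambda\colon\Sigma\to\Sigma_N$ if $\tp(gs)=\lambda(\tp s)$ whenever $s$ and $gs$ are regular.

\begin{lemma}\label{symbol}
A map $\lambda$ is the symbol of some $g$ with finite fibres if and only if it preserves $\preceq$ and $\lambda^{-1}(0)=\{0\}$.
\end{lemma}

\begin{proof}
A map with symbol $\lambda$ has finite fibres exactly when $\lambda^{-1}(0)=\{0\}$.

Suppose that $g$ has symbol $\lambda$, and let $a\preceq b$. Let $w_a\in S$ have as its $j$th component the $|a_j|$th basis vector times the sign of $a_j$, or zero if $a_j=0$. Put $\gamma(i,l)=iw_a+lw_b$ for $i,l\in\N$. Along a regular sequence in $\N^2$, the map $\gamma$ is regular. Its type is $b$ if $l$ increases, $a$ if only $i$ increases, and $0$ otherwise.

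We must show that $\lambda(a)=\lambda(b)$ whenever $p:=|\lambda(a)|\ge|\lambda(b)|$. We may assume $p>0$ and, by symmetry, $\lambda(a)=p$. The coordinates $g_q\gamma$ with $q>p$ are bounded, since otherwise a type of absolute value greater than $p$ would occur. For each $l$, the function $g_p\gamma(-,l)$ is unbounded above. Choose $i_0<i_1<\cdots$ with $g_p\gamma(i_l,l)\ge l$. The sequence $\gamma(i_l,l)$ has type $b$, and a regular subsequence of its image has type $p$. So $\lambda(b)=p$.

Conversely, suppose that $\lambda$ satisfies the two conditions. Let $\overline S$ be the product of copies of $\Z\cup\{\pm\infty\}$ compactifying $S$, with a metric $\rho$. The type of a point is given, in each of the $r$ factors, by the index and sign of its last infinite coordinate, or by $0$ if there is none. A regular sequence converges to a point of the same type. All points $\xi'$ close to a given $\xi$ satisfy $\tp\xi'\preceq\tp\xi$.

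For $c\ne0$, put $Z_c=\{\xi:\lambda(\tp\xi)=c\}$, and define
\[
u_c(s)=\lfloor1/\rho(s,Z_c)\rfloor,\qquad g_p=u_p-u_{-p}\qquad(s\in S,\ 1\le p\le N).
\]
Here $u_c=0$ if $Z_c$ is empty. The distances are positive, since points of $S$ are isolated and do not lie in $Z_c$. Let $s$ be regular with $\lambda(\tp s)=c$. Its limit lies outside the closure of $Z_{c'}$ unless $c'\preceq c$. So $u_{c'}(s_\nu)$ is bounded for $c'\not\preceq c$, while $u_c(s_\nu)\to\infty$ if $c\ne0$. Thus $g$ has symbol $\lambda$.
\end{proof}

Given a layer map $\lambda$, choose $g$ with symbol $\lambda$ and set
\[
F_\lambda\bigl(K(X^1,h^1),\dots,K(X^r,h^r)\bigr)=K\bigl(X^1\times\dots\times X^r,\ g\circ(h^1\times\dots\times h^r)\bigr).
\]
On morphisms, take the Kronecker product of matrices. It is a morphism by Lemma \ref{matrix}(1): pass to a subsequence which is regular in every factor, and use that $\lambda$ preserves $\le$. By Lemma \ref{matrix}(2), this defines an extension.

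A natural transformation $F_\lambda\to F_{\lambda'}$ commutes with the maps induced by the $e_x$ and $e_x^*$. So it is a fixed scalar times the identity matrix. By Lemma \ref{matrix}(1), the identity matrices are all morphisms if and only if $\lambda\le\lambda'$. This proves the last assertion of the theorem. It also shows that $F_\lambda$ does not depend on $g$, and that it determines $\lambda$.

\subsection{Step 3: Automatic continuity}
A $k$-valued function $\mu$ on the subsets of a set is a \emph{finite measure} if $\mu(\{i\})=0$ for all but finitely many $i$, and $\mu(A)=\sum_{i\in A}\mu(\{i\})$ for all $A$. We write $p_A$ for the coordinate projection onto $A$.

\begin{lemma}\label{rank}
Let $(x_\alpha,\phi_\alpha)$ be a family of vectors and covectors of $T\in\Tc_N$. The index set is a countable union of subsets $\Omega$ for which the matrix $(\phi_\beta x_\alpha)_{\alpha,\beta\in\Omega}$ has finite rank.
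\end{lemma}

\begin{proof}
We may take $T=K(X,h)$. The case $N=0$ is clear. For $N>0$ and each $\alpha$, there is $c\in\N$ such that $x_\alpha$ is supported in $\{h_N\ge-c\}$ and $\phi_\alpha$ in $\{h_N\le c\}$. For indices with the same $c$, the pairings depend only on the restrictions to $\{|h_N|\le c\}$. These are vectors and covectors of $\bigoplus_{|i|\le c}K(X_i)\in\Tc_{N-1}$, so induction applies.
\end{proof}

\begin{lemma}\label{auto}
Let $T\in\Tc_N$, and let $G\colon\End(K_1)\to\End(T)$ be a ring homomorphism. For each vector $x$ and covector $\phi$ of $T$, the function $\mu(A)=\phi G(p_A)x$ is a finite measure on $\Z$.
\end{lemma}

\begin{proof}
Let $B=\{b_0,b_1,\dots\}$ be either $\Z_{\ge0}$ or $\Z_{<0}$, and put $\mu_i=\mu(\{b_i\})$. It suffices to show that almost all $\mu_i$ vanish and that $\mu(B)=\sum\mu_i$. Indeed, we can then apply this to $G(p_A)x$ and add the results for both choices of $B$.

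Choose a bijection $\theta$ from the set of finite binary words to $B$. For $\alpha\in\{0,1\}^\N$, let $f_\alpha$ be the matrix with ones at the positions $(\theta(\alpha|_i),b_i)$, where $\alpha|_i$ is the prefix of length $i$. All non-constant regular sequences in $B$ have the same type. So $f_\alpha$ and its transpose are endomorphisms of $K_1$. The product $f_\beta^tf_\alpha$ is the projection onto $\{b_i:\alpha|_i=\beta|_i\}$. Put $x_\alpha=G(f_\alpha)x$ and $\phi_\alpha=\phi G(f_\alpha^t)$. Then
\[
\phi_\alpha x_\alpha=\mu(B),\qquad\phi_\beta x_\alpha=\mu_0+\dots+\mu_d\quad(\alpha\ne\beta),
\]
where $d$ is the length of the longest common prefix of $\alpha$ and $\beta$.

By Lemma \ref{rank} and Baire's theorem, this matrix has finite rank $R$ on a set $\Omega$ which is dense among the sequences beginning with some word $w_0$. For each word $w$ of length $d$ extending $w_0$, choose $\alpha_w,\beta_w,\gamma_w\in\Omega$ beginning with $w00$, $w01$, $w1$, respectively. Then
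\[
\phi_{\beta_{w'}}(x_{\alpha_w}-x_{\gamma_w})=\delta_{ww'}\,\mu_{d+1}.
\]
Hence $\mu_{d+1}=0$ as soon as $2^{d-|w_0|}>R$.

Finally, take infinitely many elements of $\Omega$ with a sufficiently long common prefix. On them, the matrix has diagonal entries $\mu(B)$, and all other entries equal $\sum\mu_i$. Since its rank is finite, these two values agree.
\end{proof}

\begin{lemma}\label{poly}
If $\mu(A_1,\dots,A_d)$ is a finite measure in each variable, then
\[
\mu(A_1,\dots,A_d)=\sum_{s\in A_1\times\dots\times A_d}m(s)
\]
for a finitely supported function $m$.
\end{lemma}

\begin{proof}
Let $m$ be given by the values on singletons. It suffices to show that its support is finite, and we use induction on $d$. For each $A$, the function $m_A=\sum_{i\in A}m(i,-)$ has finite support, by the inductive hypothesis for $\mu(A,-)$. Each point lies in the support of only finitely many $m(i,-)$. If infinitely many $m(i,-)$ were non-zero, we could choose an infinite set $A$ of indices for which the supports are non-empty and disjoint. Then $m_A$ would have infinite support.
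\end{proof}

Now let $F$ be any extension, and identify $F(k,\dots,k)$ with $k$. Put
\[
T=F(K_{n_1},\dots,K_{n_r}),\qquad v_s=F(e_{s^1},\dots,e_{s^r}),\qquad v_s^*=F(e^*_{s^1},\dots,e^*_{s^r}).
\]
Multilinearity gives
\begin{equation}\label{kron}
v_{s'}^*F(f_1,\dots,f_r)v_s=\prod_j(f_j)_{s'^js^j}.
\end{equation}

An endomorphism $f$ of $K_1$ acts on any one coordinate of $K_n$ through the matrix $1\otimes\dots\otimes f\otimes\dots\otimes1$, which is a morphism by Lemma \ref{matrix}(1). So each of the $d=\sum n_j$ coordinates of $S$ gives a ring homomorphism $G_q\colon\End(K_1)\to\End(T)$. Apply Lemmas \ref{auto} and \ref{poly} to $\phi G_1(p_{A_1})\cdots G_d(p_{A_d})x$. For every vector $x$ and covector $\phi$ of $T$, we obtain
\begin{equation}\label{expand}
\phi x=\sum_{s\in S}(\phi v_s)(v_s^*x),\quad\text{with finitely many non-zero terms.}
\end{equation}

\subsection{Step 4: Recovering the layer map}
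Choose an $N$-graded set $(Y,h)$ and morphisms $\iota\colon T\to K(Y)$ and $\pi\colon K(Y)\to T$ with $\pi\iota=1$. Define matrices $P$ and $Q$ by
\[
P_{ys}=e_y^*\iota v_s,\qquad Q_{sz}=v_s^*\pi e_z .
\]

\begin{lemma}\label{compare}
Let $s,s'$ be regular sequences in $S$, and $y,z$ regular sequences in $Y$. Suppose that $P_{y_\nu s'_\nu}Q_{s_\nu z_\nu}\ne0$ for all $\nu$. If $\tp s\le\tp s'$, then $\tp z\le\tp y$.
\end{lemma}

\begin{proof}
For each $j$, the sequence $\omega^j_\nu=(s'^j_\nu,s^j_\nu)$ is constant or injective. Let $R_j$ be its set of values, and let $J$ be the set of $j$ for which it is injective. Since $\tp s^j\le\tp s'^j$, the indicator matrix $1_A$ of any $A\subset R_j$ is an endomorphism of $K_{n_j}$. On the compact space $\prod_{j\in J}2^{R_j}$, define
\[
\mu_\nu(A)=e^*_{y_\nu}\,\iota\,F(1_{A_1},\dots,1_{A_r})\,\pi\,e_{z_\nu},
\]
where $A_j=R_j$ for $j\notin J$.

For $j\in J$, one of the two projections $R_j\to\Z^{n_j}$ is injective. If $B$ is the image of $A_j$ under it, then $1_{A_j}$ equals $p_B1_{R_j}$ or $1_{R_j}p_B$. By \eqref{expand}, every function $B\mapsto\phi F(1,\dots,p_B,\dots,1)x$ is a finite measure. So Lemma \ref{poly} applies to $\mu_\nu$. In particular, $\mu_\nu$ is locally constant. Its value on the singletons $\{\omega_\nu^j\}$ is $P_{y_\nu s'_\nu}Q_{s_\nu z_\nu}\ne0$.

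A basic open set prescribes the membership of finitely many points. For large $\nu$, these include none of the $\omega_\nu^j$ with $j\in J$. Take $A$ in this open set with $\omega^j_\nu\notin A_j$ for all $j\in J$. The alternating sum of $\mu_\nu$ over all ways of adding some of these points to $A$ is $\pm P_{y_\nu s'_\nu}Q_{s_\nu z_\nu}$. Hence $\mu_\nu$ is non-zero somewhere on the open set.

It follows that $\bigcup_{\nu\ge\nu_0}\{\mu_\nu\ne0\}$ is open and dense for every $\nu_0$. By Baire's theorem, some $A$ satisfies $\mu_\nu(A)\ne0$ for infinitely many $\nu$. These scalars are the $(y_\nu,z_\nu)$ entries of one endomorphism of $K(Y)$. Now apply Lemma \ref{matrix}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
It remains to show that $F$ is isomorphic to some $F_\lambda$. We have $\sum_yQ_{sy}P_{ys}=v_s^*v_s=1$. So for each $s$ we can choose $\eta(s)\in Y$ with $P_{\eta(s)s}Q_{s\eta(s)}\ne0$. Equation \eqref{expand}, for $\phi=e_y^*\iota$ and $x=\pi e_y$, shows that $\eta$ has finite fibres. Put $g=h\eta$.

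By Lemma \ref{compare}, $\tp s\le\tp s'$ implies $\tp(gs)\le\tp(gs')$ whenever these four sequences are regular. So $g$ has a symbol $\lambda$, which preserves $\le$. By Lemma \ref{symbol}, $\lambda$ is a layer map.

Next, $P$ is a morphism $K(S,g)\to K(Y)$. To see this, take a sequence $(y_\nu,s_\nu)$ in its support, pass to a subsequence on which $y$, $s$ and $gs$ are regular, and apply Lemma \ref{compare} with $s'=s$ and $z=\eta s$. In the same way, $Q$ is a morphism $K(Y)\to K(S,g)$.

Put $\Psi=\pi P$ and $\Psi'=Q\iota$. Then $\Psi e_s=v_s$ and $e_s^*\Psi'=v_s^*$. Equation \eqref{expand} gives $\phi\Psi\Psi'x=\phi x$ for all $\phi$ and $x$, so $\Psi\Psi'=1$. Equation \eqref{kron} gives
\[
\Psi'F(f_1,\dots,f_r)\Psi=F_\lambda(f_1,\dots,f_r)
\]
for all $f_j\in\End(K_{n_j})$, and in particular $\Psi'\Psi=1$. Thus $\Psi$ is a natural isomorphism on the generators $K_{n_j}$. By additivity and Lemma \ref{matrix}(2), it extends to an isomorphism $F_\lambda\cong F$.
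\end{proof}

\section{Optimality and uniqueness}\label{sec:opt}

For a layer map of two variables, put $\lambda_1=\lambda(-,0)$ and $\lambda_2=\lambda(0,-)$. These are the layer maps of $F_\lambda(-,k)$ and $F_\lambda(k,-)$. A standard embedding pads gradings with zeros. If it sends layer $p$ to layer $q$, its layer map sends $\pm p$ to $\pm q$.

\begin{lemma}\label{comb}
\leavevmode
\begin{enumerate}
\item A layer map $\lambda\colon\Sigma_n\to\Sigma_N$ preserves signs and satisfies $|a|\le|\lambda(a)|\le N-n+|a|$.
\item Let $\lambda$ be a layer map of two variables, and let $ab<0$. Then $|\lambda_1(a)|\ne|\lambda_2(b)|$, and $\lambda(a,b)$ is whichever of $\lambda_1(a)$, $\lambda_2(b)$ has the larger absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Signs are preserved because $\lambda$ preserves $\le$ and vanishes only at $0$. Place $a$ in a chain $0=a_0\prec a_1\prec\dots\prec a_n$ with alternating signs. Consecutive images are distinct, so their absolute values increase strictly.

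(2) For $\le$, the value $\lambda(a,b)$ lies between $\lambda_1(a)$ and $\lambda_2(b)$. For $\preceq$, it lies above both. It therefore equals each of the two which has maximal absolute value. It cannot equal both, since their signs differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The products $\odot$ and $\rot$ give existence in (1) and (2). For the remaining assertions in (1)--(3), let $F=F_\lambda$.

(1) Say $n\ge m$. Lemma \ref{comb}(1) gives $N\ge n$, and shows that $\lambda_1=\mathrm{id}$ if $N=n$. In that case $b=1$ and $a=-\lambda_2(1)$ contradict Lemma \ref{comb}(2).

(2) Suppose that $\lambda_1(a)=\lambda_1(a')$ with $a>a'$. Take regular sequences $x,y$ in $\Z^n$ of types $a,a'$. The matrix with ones at $(y_\nu,x_\nu)$ is an endomorphism of $F(K_n,k)$, but not of $K_n$. So fullness forces $\lambda_1$, and likewise $\lambda_2$, to be injective. By Lemma \ref{comb}(2), the non-zero values of $\lambda_1$ and $-\lambda_2$ are disjoint. Hence $2n+2m\le2N$.

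(3) By Lemma \ref{comb}(2), the two embeddings occupy disjoint sets of layers. They therefore partition the layers and define a shuffle $\sigma$. The product $\rot_\sigma$ has the same $\lambda_1$ and $\lambda_2$, so it suffices to show that these determine $\lambda$.

This is clear at points $(a,b)$ with $ab\le0$. Let $a,b>0$ and $c=\lambda(a,b)$, and suppose that $c>\max(\lambda_1(a),\lambda_2(b))$. Layer $c$ belongs to one of the variables, say $c=\lambda_1(a')$, so that $a'>a$. Then $(a,b)\preceq(-a',b)$, while $\lambda(-a',b)=-c$ by Lemma \ref{comb}(2). This is impossible, so $c$ equals the maximum. The case $a,b<0$ is symmetric.

(4) Let $H\colon\Tc_m^{op}\times\Tc_\ell\to\Tc_N$ satisfy \eqref{adj}. We use only $U=k$. Every non-zero object has $k$ as a summand, and the vectors of $H(k,k)$ form a line, so $H(k,k)\cong k$. Transposition and $K(X,h)^\vee=K(X,-h)$ identify $\Tc_m^{op}$ with $\Tc_m$. Thus $H(V,W)\cong F_\lambda(V^\vee,W)$ for some $\lambda$.

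By naturality, \eqref{adj} preserves matrix entries up to a common non-zero scalar. So the vectors of $H(K_m,K_\ell)$ and the morphisms $k\rot K_m\to K_\ell$ are the same matrices. Test this on the matrix with ones at $(y_\nu,x_\nu)$, where $\tp x=p>0$ and $\tp y=q>0$. We find that $\lambda(-p,q)\ge0$ if and only if $n+p\le q$. Put $\alpha_p=|\lambda_1(-p)|$ and $\beta_q=\lambda_2(q)$. Lemma \ref{comb} now gives
\[
n\le\beta_n<\alpha_1<\beta_{n+1}<\alpha_2<\cdots,
\]
for as long as the terms are defined.

If $\ell\ge n+m$, then $n+2m\le\beta_{n+m}\le N-\ell+n+m$. Otherwise, $p=\ell-n+1$ satisfies $n+2p-1\le\alpha_p\le N-m+p$. In both cases $N\ge m+\ell$.
\end{proof}

\begin{example}
Let $n=m=1$ and $N=2$. By Lemma \ref{comb}(2), the pair $(\lambda_1(1),\lambda_2(1))$ determines $\lambda$ away from $\pm(1,1)$. The pairs $(1,2)$ and $(2,1)$ give $\rot$ and its reverse. The pair $(1,1)$ allows $\lambda(1,1)=1$ or $2$. The corresponding gradings are
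\[
g(i,j)=(|i|+|j|,\min(i,j,0))\qquad\text{and}\qquad g(i,j)=(|i-j|,\min(i,j)).
\]
Both send $(k((s)),k((t)))$ to a $2$-Tate structure on $k[[s,t]][(st)^{-1}]$, and the first is $\odot$. The pair $(2,2)$ gives their two duals. This accounts for all six extensions.
\end{example}

\begin{remark}
For two Tate objects, the formula in \cite[\S4]{BGHW} places the limit over the Ind-diagram of $V$ and the colimit over that of $W$ in the same Pro-Ind pair. Lemma \ref{comb}(2) shows that this pair cannot be read as a single Tate layer. For this reason \S\ref{sec:hom} does not rely on that construction.
\end{remark}

\begin{remark}
The lower bounds need some restriction on size. If none is imposed, then $\hom(k,V)\otimes\hom(k,W)$, viewed as an Ind-object, is an extension with values in $\Tc_1$.
\end{remark}

\appendix
\section{The obstruction to a unit}

The following statement implies Theorem \ref{D}.

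\begin{proposition}\label{disjoint}
Let $\kappa$ be any infinite cardinal, and let $F\colon\Tc_n\times\Tc_m\to\Tc_\infty$ be $k$-bilinear. If $F(-,k)$ and $F(k,-)$ are isomorphic to standard embeddings, then these occupy disjoint sets of layers.
\end{proposition}

\begin{proof}
For $\kappa=\aleph_0$, the functor $F$ takes values in any $\Tc_N$ containing $F(K_n,K_m)$. So Lemma \ref{comb}(2) applies.

Let $\kappa$ be uncountable, and suppose that layer $p$ is shared. Let $L=\prod_\kappa k$ and $D=\bigoplus_\kappa k$, both formed in layer $p$. The vectors of $L$ form the linearly compact space $k^\kappa$. We use the following fact, for $X\in\Tc_N$ with $N\ge p$.
\begin{itemize}
\item[$(*)$] A morphism $L\to X$ or $D\to X$ which kills all vectors is zero. The vectors killed by a morphism $L\to X$ form a closed subspace.
\end{itemize}
To prove it, we may take $X$ elementary. If $N>p$, the morphism factors through a lattice $\lim X_b$. Vanishing can be tested in the objects $X_b\in\Tc_{N-1}$, so induction reduces us to $N=p$. There $D$ is a coproduct. A morphism from $L$ again factors through a lattice, and each component $L\to X_b$ factors through a finite product. This proves $(*)$.

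A \emph{grid} in an object $T$ consists of vectors $r(x,d)$ and covectors $c(\xi,\psi)$ of $T$. They depend bilinearly on vectors $x,d$ and covectors $\xi,\psi$ of $L,D$, and are subject to two conditions:
\begin{enumerate}
\item[(i)] $c(\xi,\psi)\,r(x,d)=(\xi x)(\psi d)$;
\item[(ii)] the maps $r(-,d)$, $r(x,-)$, $c(-,\psi)$, $c(\xi,-)$ are induced by morphisms $L\to T$, $D\to T$, $T\to L$, $T\to D$, respectively.
\end{enumerate}
View $L$ and $D$ in the first and second variable of $F$. Rescale the two given isomorphisms so that they agree on $F(k,k)$. Then $r=F(x,d)$ and $c=F(\xi,\psi)$ form a grid in $F(L,D)$.

A grid passes to any object having $T$ as a retract. It also passes to $T^\vee$. Here we use that linear duality extends to an equivalence $\Tc_N^{op}\simeq\Tc_N$ exchanging Ind- and Pro-objects \cite[Proposition 3.5 and Corollary 3.6]{BGHW}, and hence exchanging $L$ and $D$.

\emph{Removing a layer.} Let $T\in\Tc_N$ carry a grid, with $N>p$. We may write $T=\colim M_\alpha$ with at most $\kappa$ lattices $M_\alpha$. Let $A_\alpha$ be the set of $x$ such that $r(x,d)$ factors through $M_\alpha$ for every $d$. By $(*)$, these are closed subspaces of $k^\kappa$. They cover it, since each morphism $D\to T$ factors through some $M_\alpha$.

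Write $k^\kappa\cong\prod_\alpha k^\kappa$. Some $A_\alpha$ surjects onto the $\alpha$th factor. Otherwise, choosing an element outside the image in each factor would give a point in no $A_\alpha$. Continuous surjections of linearly compact spaces split. So there are $u,v\in\End(L)$ with $vu=1$ and $u(k^\kappa)\subset A_\alpha$. By $(*)$, the vectors $r(ux,d)$ and the restrictions of the covectors $c(\xi v,\psi)$ form a grid in $M_\alpha$.

The dual $M_\alpha^\vee$ is a colimit of lattices lying in $\Tc_{N-1}$. Repeating the argument gives a grid in one of them. By induction, some elementary $T\in\Tc_p$ carries a grid.

\emph{The last layer.} Choose a lattice $M\subset T$. Write $e_j,e_j^*$ and $d_i,d_i^*$ for the coordinate vectors and covectors of $L$ and $D$. A morphism $L\to T/M$ factors through a finite product. So, for each $i$, the vector $r(e_j,d_i)$ lies in $M$ for all but finitely many $j$. A morphism $M\to D$ factors through a finite sum. So, for each $j$, the covector $c(e_j^*,d_i^*)$ vanishes on $M$ for all but finitely many $i$.

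Fix a countably infinite set of indices $j$. Since $\kappa$ is uncountable, there is an $i$ such that $c(e_j^*,d_i^*)$ vanishes on $M$ for all of them. For one of them, $r(e_j,d_i)$ lies in $M$. This contradicts (i).
\end{proof}

\end{document}
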